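\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\bstr}{\underline{\str}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

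\title{Strength and Birch rank in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the strength of a form of degree $d$ depends on the ground field $K$ when $K$ has characteristic $p\le d$. If $K$ is infinite and $[K:K^p]$ is finite, we bound strength linearly by Birch rank. Strength therefore drops by at most a constant factor under field extensions and limits. For these fields, this proves the stability conjecture of Adiprasito--Kazhdan--Ziegler in the characteristics where polarization is unavailable. Over every field, finite ones included, we obtain a polynomial bound up to Frobenius twists.

The main technical result is a ``shift theorem'': the forms of a given degree in an ideal with few generators satisfy a common linear equation in their Hasse derivatives, whose coefficients involve few parameters. Its proof resembles a degree-lowering argument of Ganapathy for $\GL$-equivariant modules.
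\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{strength} $\str_K(f)$ of a form $f\in K[x_1,\dots,x_n]$ of degree $d\ge2$ is the least $s$ such that $f=g_1h_1+\dots+g_sh_s$ for forms $g_i,h_i$ of positive degree over $K$. Schmidt \cite{Sch} introduced it to count integer points, and Ananyan--Hochster \cite{AH} used it to prove Stillman's conjecture. Its geometric counterpart is the \emph{Birch rank} $\Brk(f)$, the codimension in $\bA^n$ of the common zero locus of the partial derivatives of $f$. One always has $\Brk(f)\le 2\str_K(f)$.

Birch rank is insensitive to the ground field, but strength is not. Adiprasito--Kazhdan--Ziegler \cite{AKZ} conjectured that passing to $\Kb$ lowers strength, and its multilinear analogue, by at most a factor depending on $d$. There has been much progress in characteristic zero and in characteristic $p>d$, where a form can be recovered from its polarization \cite{BL,BDLZ,CY2,CY3}. In this paper we treat the characteristics $p\le d$. To our knowledge, the only general bound in this range is the qualitative one of Bik--Draisma--Snowden \cite{BDS}.

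\subsection{Strength over infinite fields}
From now on $K$ has characteristic $p>0$, and we write $[K:K^p]=p^{\iota}$. Thus $\iota=0$ for perfect fields, and $\iota$ is finite for function fields over perfect fields. Our main result is the following.

\begin{mainthm}[Linear bound]\label{thm:linear}
Let $K$ be an infinite field with $\iota<\infty$. There is a constant $C$, depending only on $d$ and $\iota$, such that every form $f$ of degree $d$ over $K$ satisfies
\[ \str_K(f)\le C\,(\Brk(f)+1). \]
\end{mainthm}

The bound is optimal up to the value of $C$. It also controls limits. The \emph{border strength} $\bstr(f)$ is the least $s$ such that $f$ lies in the Zariski closure of the set of forms of strength at most $s$ over $\Kb$.

\begin{mainthm}[Field extensions and limits]\label{thm:stable}
With $K$, $f$ and $C$ as in Theorem~\ref{thm:linear}, we have
\[ \bstr(f)\le\str_{\Kb}(f)\le\str_K(f)\le 3C\,\bstr(f). \]
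\end{mainthm}

A version for systems of forms is given in Corollary~\ref{cor:systems}. The next example shows two features of small characteristic.

\begin{example}\label{ex:two}
(a) The form $x_1^{p+1}+\dots+x_n^{p+1}$ has Birch rank $n$, while its polarization is zero. So bounds on multilinear forms do not directly bound strength.

(b) Let $p=2$, and let $b_1,\dots,b_n\in K$ be linearly independent over $K^2$. The quadric $\sum b_ix_i^2$ is a square over $\Kb$. It has no nonzero zero in $K^n$, so it does not lie in an ideal generated by fewer than $n$ linear forms over $K$. Its strength is therefore $n$. Hence $C$ must depend on $\iota$, and both theorems fail in general when $\iota=\infty$.
\end{example}

\subsection{Strength over arbitrary fields}
The quadric in Example~\ref{ex:two}(b) lies in the Frobenius twist $K[x^p]=K[x_1^p,\dots,x_n^p]$. Let $\str^*_K(f)$ be the least value of $\str_K(f-f_0)$ as $f_0$ ranges over the forms of degree $d$ in $K[x^p]$. For perfect $K$, this differs from $\str_K(f)$ by at most one.

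\begin{mainthm}[Polynomial bound]\label{thm:poly}
Let $K$ be any field of characteristic $p$, and let $f$ be a form of degree $d$ and Birch rank $c$. Put $N=\binom{c+d-1}{d-1}$. If $|K|\ge dN$, then $\str^*_K(f)\le(d-1)N$. In all cases,
\[ \str^*_K(f)\le(d-1)N\lceil\log_2(dN)\rceil. \]
\end{mainthm}

We do not prove a linear bound over finite fields. There, Theorem~\ref{thm:poly} is the best we obtain.

\subsection{Strategy and technical results}\label{ss:strategy}
Our approach has a parallel in Ganapathy's work \cite{Gan} on $\GL$-equivariant modules in positive characteristic. He replaces the usual derivative functor by a family of Hasse--Schur derivatives, and compares a module with its shift. The difference is generated in lower degree, which sets up an induction. The modules that the difference fails to detect are built from Frobenius twists, and are classified separately. We use no theorem from \cite{Gan}, but our argument for the partial derivatives of a single form has a similar outline.

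\subsubsection{Shift theorem}
Let $S=K[x_1,\dots,x_n]$, and write $\partial^{[\alpha]}$ for the Hasse derivatives. For a power $q$ of $p$, let $S^{1/q}$ be the ring of $q$th roots of elements of $S$.

\begin{mainthm}[Shift theorem]\label{thm:shift}
For each $e\ge1$ there is a constant $B=B(e)$ with the following property. Let $K$ be infinite, and let $\cF$ be a set of forms of degree $e$ contained in an ideal of $S$ generated by $s$ forms of positive degree. Then there are a power $q\le B$ of $p$, a $K^{1/q}$-subalgebra $R\subset S^{1/q}$ generated by at most $Bs$ elements, and elements $c_\alpha\in R$, such that
\[ F+\sum_{1\le|\alpha|\le e}c_\alpha\,\partial^{[\alpha]}F=0\qquad\text{for all }F\in\cF. \]
\end{mainthm}

If we treat the generators of the ideal as parameters, then $F$ has degree less than $e$ in $x$. Subtracting a suitable component of the shift $F(x+y)$ lowers this degree again, and we repeat until nothing is left. The difficulty is that a shift introduces $n$ new parameters, and we can afford only $O(s)$. Section~\ref{s:retraction} resolves this by showing that $s$ polynomials factor, to any given order, through a map onto a coordinate subspace of dimension at most $s$. Inseparability forces us to take roots at this point, but only of bounded order.

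\subsubsection{Frobenius twists}
Suppose the partial derivatives of $f$ satisfy an equation as in Theorem~\ref{thm:shift}. Fixing the values of the $c_\alpha$ cuts out a subvariety along which $f$ is critical after a correction of lower degree. Unlike the critical locus of $f$ itself, this family of subvarieties has many rational points. Expanding at one of them writes $f$ as a short sum of products plus a Frobenius twist (Proposition~\ref{prop:criterion}).

\subsubsection{Proving Theorem~\ref{thm:linear}}
If $f$ has Birch rank $c$, then its partial derivatives lie in an ideal with $O(c)$ generators over a finite extension of $K$, whose degree we do not control. By interpolation, for some $m$, the partial derivatives of $m$ copies of $f$ in disjoint variables lie in an ideal with $O(mc)$ generators over $K$. We apply the shift theorem to this ideal. The resulting equation restricts to each copy, and on some copy its coefficients impose only $O(c)$ conditions. Proposition~\ref{prop:criterion} then applies.

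\subsection{Relation to other work}
\subsubsection{Large characteristic}
Suppose the characteristic is zero or exceeds $d$. Bik, Draisma, Lampert and Ziegler \cite{BDLZ} bound strength polynomially by border strength, and Theorem~\ref{thm:poly} is the counterpart of their result in every positive characteristic. Baily--Lampert \cite{BL} bound strength linearly by Birch rank over many fields, including number fields. Chen--Ye study these linear equivalences over infinite fields by means of multilinear varieties \cite{CY2}, and prove that partition rank is linear in analytic rank over every finite field \cite{CY3}. By Example~\ref{ex:two}(a), results about multilinear forms do not transfer by polarization when $p\le d$.

\subsubsection{$\GL$-varieties}
The method of shifting to a general point in order to remove the piece of top degree is due to Draisma \cite{Dra}. Snowden \cite{Sno} adapted it to modules in characteristic zero, and Ganapathy \cite{Gan} did so in characteristic $p$. The qualitative form of Theorem~\ref{thm:stable} is obtained in \cite{BDS} from the geometry of $\GL$-varieties.

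\subsubsection{Two borrowed arguments}
Extracting a decomposition from a Taylor expansion at a smooth point goes back to Schmidt \cite{Sch}; see also \cite{KLP,CM}. Proposition~\ref{prop:geometric} is this argument, and Proposition~\ref{prop:criterion} is a relative version of it. Trading a field extension for a direct sum by interpolation is a classical device in bilinear complexity. It was applied to the stability of tensor ranks by Chen--Ye \cite{CY1} and Moshkovitz--Zhu \cite{MZ}, and Lemma~\ref{lem:interpolation} is its form for ideals.

\subsection{Notation}
\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$K$] a field of characteristic $p>0$, with $[K:K^p]=p^\iota$
\item[$S$] the polynomial ring $K[x_1,\dots,x_n]$
\item[$S^{1/q}$] the ring $K^{1/q}[x_1^{1/q},\dots,x_n^{1/q}]$, graded by $\frac1q\bZ$
\item[$f$] a form of degree $d\ge2$ in $S$
\item[$Z(f)$] the zero locus of $\partial_1f,\dots,\partial_nf$ in $\bA^n_{\Kb}$
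\item[$\cF^{\oplus m}$] the set of forms $F(x^{(j)})$ with $F\in\cF$ and $1\le j\le m$, where $x^{(1)},\dots,x^{(m)}$ are disjoint sets of variables
\end{description}

\section{Preliminaries}\label{s:prelim}

\subsection{Hasse derivatives and differentials}
The Hasse derivatives of a polynomial $G$ are defined by
\[ G(x+y)=\sum_\alpha y^\alpha\,\partial^{[\alpha]}G(x). \]
They satisfy $\partial^{[\gamma]}\partial^{[\alpha]}=\binom{\alpha+\gamma}{\alpha}\partial^{[\alpha+\gamma]}$. In particular they commute with each other and with the $\partial_i$.

We use two standard facts about a finitely generated field extension $L/K$ and elements $g_1,\dots,g_r\in L$; see \cite[\S\S25--26]{Mat}. First, if the $dg_i$ span $\Omega_{L/K}$, then $L$ is separable algebraic over $K(g_1,\dots,g_r)$. Second, if $dg$ lies in the span of the $dg_i$, then $g\in KL^p(g_1,\dots,g_r)$.

\subsection{Elementary properties of strength}
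The inequality $\str^*_K(f)\le s$ holds exactly when
\[ f\in(g_1,\dots,g_s)+K[x^p] \]
for some forms $g_i$ with degrees between $1$ and $d-1$.

\begin{lemma}\label{lem:basic}
Let $f$ and $f'$ be forms of degree $d$ over $K$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Brk(f+f')\le\Brk(f)+\Brk(f')$ and $\Brk(f)\le2\,\bstr(f)$.
\item We have $\str_K(f)\le\str_K^*(f)+d^{\iota}$ when $\iota<\infty$.
\item If $L/K$ is finite, then $\str^*_K(f)\le[L:K]\str^*_L(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cone $Z(f+f')$ contains $Z(f)\cap Z(f')$. All components of these cones pass through the origin, which gives the first inequality. If $f=\sum_{i\le s}g_ih_i$, then $Z(f)$ contains the common zeros of the $g_i$ and $h_i$, so $\Brk(f)\le2s$. This condition on $f$ is Zariski closed, by semicontinuity of the dimension of the projectivization of $Z(f)$.

(b) If $p\nmid d$, then $K[x^p]$ has no nonzero form of degree $d$. Otherwise $p\le d$, and each such form is $\sum b_iG_i^p$, where the $b_i$ are a basis of $K$ over $K^p$.

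(c) Suppose $f\in(g_1,\dots,g_s)+L[x^p]$. Expand the $g_i$ in a $K$-basis of $L$, obtaining $[L:K]s$ forms over $K$. Then $f$ lies in the sum of $L[x^p]$ and the ideal these forms generate. Now apply a $K$-linear retraction $L\to K$ to all coefficients.
\end{proof}

\section{Basic Results about Birch Rank}\label{s:basic}

We first prove the polynomial bound, which is a simple model for the linear one. We then construct the ideal to which the shift theorem will be applied.

\subsection{Proof of Theorem~\ref{thm:poly}}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $Z$ be a component of $Z(f)$ of codimension $c$. After reordering, the coordinates $x_{c+1},\dots,x_n$ are algebraically independent on $Z$. So, over an algebraic closure of $K(x)$, there is a vector $u=(u_1,\dots,u_c,0,\dots,0)$ with $x+u\in Z$. This gives
\[ 0=(df)(x+u)=df+\sum_\alpha u^\alpha\,d(\partial^{[\alpha]}f), \]
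where $\alpha$ is supported on $\{1,\dots,c\}$ and $1\le|\alpha|\le d-1$. By linear algebra, $df$ lies in the $K(x)$-span of these $d(\partial^{[\alpha]}f)$. Choose $A_1,\dots,A_r$ among the $\partial^{[\alpha]}f$ whose differentials are a basis of the span. Then $r\le N$.

The Jacobian matrix of the $A_j$ has a nonzero $r\times r$ minor, of degree less than $dN$. If $|K|\ge dN$, it is nonzero at some $x_0\in K^n$. Put $t_j=A_j(x_0+y)-A_j(x_0)$. Then $K[[y]]=K[[t,y'']]$, where $y''$ consists of $n-r$ of the variables $y_i$. In these coordinates the derivations $\partial/\partial y''_i$ kill every $t_j$, so they kill $f(x_0+y)$. Hence
\[ f(x_0+y)\in(t_1,\dots,t_r)+K[[y^p]]. \]
Take the component of degree $d$. The homogeneous components of the $t_j$ have degrees between $1$ and $d-1$, so $\str^*_K(f)\le(d-1)r$.

If $|K|<dN$, apply this to the extension of $K$ of degree $\lceil\log_2(dN)\rceil$ and use Lemma~\ref{lem:basic}(c).
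\end{proof}

\subsection{Ideals containing the partial derivatives}
In this subsection $e=d-1$, $c=\Brk(f)$, and $\cF=\{\partial_1f,\dots,\partial_nf\}$.

\begin{proposition}\label{prop:geometric}
There is a finite extension $L/K$ such that $\cF$ lies in an ideal of $L[x]$ generated by at most $ec$ forms of positive degree.
\end{proposition}
\begin{proof}
Take a component of $Z(f)$ of codimension $c$, with its reduced structure, and a smooth point $z$ on it. Let $h_1,\dots,h_c\in\Kb[[y]]$ be local equations of the component at $z$. Each $\partial_if(z+y)$ lies in $(h_1,\dots,h_c)$. Taking components of degree $e$ shows that $\partial_if$ lies in the ideal generated by the components of the $h_j$ of degrees $1,\dots,e$. These finitely many relations are defined over a finite extension of $K$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
Let $K'$ be an infinite field and $L=K'(\theta)$ a finite simple extension. Let $\mathcal G$ be a set of forms of degree $e$ over $K'$ that lies in an ideal of $L[x]$ generated by $s$ forms of positive degree. Then, for some $m\ge1$, the set $\mathcal G^{\oplus m}$ lies in an ideal generated by at most $ems$ forms of positive degree over $K'$.
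\end{lemma}
\begin{proof}
Put $D=[L:K']$ and $m=\lceil D/e\rceil$, so that $e(m-1)<D\le em$. Choose distinct $t_1,\dots,t_m\in K'$. Let $X(t)$ be the vector polynomial of degree less than $m$ with $X(t_j)=x^{(j)}$. Its coefficients are linear in the $x^{(j)}$. For $G\in\mathcal G$ we can write
\[ G(X(t))=\sum_{i<D}G_i\,t^i, \]
where the $G_i$ are forms over $K'$.

For each of the $s$ generators $A$, write $A(X(\theta))=\sum_{i<D}A_i\theta^i$ with the $A_i$ forms over $K'$. Let $I$ be the ideal generated by these $Ds$ forms. Then $\sum G_i\theta^i\in I\otimes_{K'}L$, so every $G_i$ lies in $I$. Therefore $G(x^{(j)})=\sum_i G_it_j^i\in I$.
\end{proof}

\begin{corollary}\label{cor:directsum}
Assume $K$ is infinite and $\iota<\infty$. For some $m\ge1$, the set $\cF^{\oplus m}$ lies in an ideal generated by at most $e^{\iota+2}mc$ forms of positive degree over $K$.
\end{corollary}
\begin{proof}
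Take $L$ as in Proposition~\ref{prop:geometric}. Since $[L:L^p]=[K:K^p]$, we have $L=L^p(b_1,\dots,b_\iota)$ for some $b_i$. Hence $L=L^{p^a}(b_1,\dots,b_\iota)$ for all $a$. For large $a$, the field $L^{p^a}$ lies in the separable closure of $K$ in $L$, which is a simple extension of $K$. So $L/K$ is a tower of $\iota+1$ simple extensions. Apply Lemma~\ref{lem:interpolation} to each of them, starting from the top.
\end{proof}

\section{Retractions}\label{s:retraction}

The goal of this section is Corollary~\ref{cor:retraction}, which lets us replace a shift in $n$ directions by a shift in few directions. We assume that $K$ is infinite.

\subsection{Coordinates adapted to a polynomial map}
Let $\phi_1,\dots,\phi_s\in K[\xi_1,\dots,\xi_n]$. We write $\phi_{\le r}$ for $\phi_1,\dots,\phi_r$ and $\xi_{>r}$ for $\xi_{r+1},\dots,\xi_n$. ``Separable'' means separable algebraic.

\begin{lemma}\label{lem:coordinates}
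Let $Q$ be a power of $p$. After reordering the $\phi_j$ and the $\xi_i$, there is an $r\le\min(s,n)$ such that
\begin{enumerate}[label=(\alph*)]
\item every $\xi_i^Q$ is separable over $K(\phi_{\le r},\xi_{>r})$, and
\item every $\phi_j$ is separable over $K(\phi_{\le r},\xi_{>r}^{pQ})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $r$ is \emph{adapted at level $a$} if all $\phi_j$ and all $\xi_i^{p^a}$ are separable over the field $K(\phi_{\le r},\xi_{>r}^{p^a})$. The index $0$ is adapted at level $0$.

Suppose $r$ is adapted at level $a$, and let $L$ be the separable closure of that field in $K(\xi)$. The $n$ elements $\phi_{\le r},\xi^{p^a}_{>r}$ are algebraically independent, so their differentials form a basis of $\Omega_{L/K}$. By the exchange lemma we may reorder the indices greater than $r$ and find $r'\ge r$ with two properties:
\begin{itemize}
\item the differentials of $\phi_{\le r'}$ form a basis of the span of all the $d\phi_j$;
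\item the differentials of $\phi_{\le r'},\xi^{p^a}_{>r'}$ form a basis of $\Omega_{L/K}$.
\end{itemize}
By the second property, $L$ is separable over $K(\phi_{\le r'},\xi^{p^a}_{>r'})$. Hence $KL^p(\phi_{\le r'})$ is separable over $K(\phi_{\le r'},\xi^{p^{a+1}}_{>r'})$. The field $KL^p(\phi_{\le r'})$ contains every $\xi_i^{p^{a+1}}$, and by the first property it contains every $\phi_j$. So $r'$ is adapted at level $a+1$.

Continue up to the step with $p^a=Q$, and take the resulting $r'$. It satisfies (b). It satisfies (a) because each $\xi_i^Q$ lies in the field $L$ of that step.
\end{proof}

\subsection{Construction of the retraction}

\begin{proposition}\label{prop:retraction}
Let $M\ge1$, and let $Q$ be the largest power of $p$ with $Q\le M$. There are a point $\xi_0\in K^n$ and a vector $v\in(K[\xi]^{1/Q})^n$ such that
\begin{enumerate}[label=(\alph*)]
\item at most $s$ entries of $v$ are nonzero, and all their terms have degree in $(0,M]$;
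\item for every $j$, all terms of $\phi_j(\xi_0+v)-\phi_j(\xi_0+\xi)$ have degree greater than $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $r$ as in Lemma~\ref{lem:coordinates}. Each element in (a) or (b) of that lemma is a simple root of a polynomial whose coefficients are polynomials in the listed generators. The derivative at this root is a nonzero element of $K[\xi]$. Choose $\xi_0\in K^n$ at which none of these finitely many derivatives vanishes, and put $t_j=\phi_j(\xi_0+\xi)-\phi_j(\xi_0)$ for $j\le r$. The formal implicit function theorem gives, inside $K[[\xi]]$,
\[ \xi_i^Q\in \cO:=K[[t_1,\dots,t_r,\xi_{>r}]],\qquad \phi_j(\xi_0+\xi)=\psi_j(t,\xi_{>r}^{pQ}) \]
for all $i,j$ and some power series $\psi_j$.

Since $\cO$ contains $K[[\xi^Q]]$, it has dimension $n$. It is therefore a power series ring on its $n$ displayed generators. Let $\pi$ be the continuous $K$-algebra endomorphism of $\cO$ that fixes the $t_j$ and kills $\xi_{>r}$. It extends uniquely to $\cO^{1/Q}$, which contains $K[[\xi]]$.

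Put $v_i=\pi(\xi_i)\in K[[\xi]]^{1/Q}$. These series have no constant term, and $v_i=0$ for $i>r$. Moreover,
\[ \phi_j(\xi_0+v)=\pi\bigl(\phi_j(\xi_0+\xi)\bigr)=\psi_j(t,0). \]
This differs from $\phi_j(\xi_0+\xi)$ only in degrees at least $pQ>M$. Finally, discard the terms of $v$ of degree greater than $M$.
\end{proof}

If $\rho$ is a homomorphism to a graded ring, we write $\rho_m(G)$ for the component of $\rho(G)$ of degree $m$.

\begin{corollary}\label{cor:retraction}
Let $e\ge1$ be an integer, and let $\phi_1,\dots,\phi_s\in S^{1/q}$ be homogeneous of degrees $w_j\in(0,e]$. There exist
\begin{itemize}
\item a power $q'$ of $p$ with $q\le q'\le eq^2$,
\item a polynomial ring $T=K^{1/q'}[\nu]$ on at most $eq's$ variables, graded by giving each variable a weight in $\frac1{q'}\bZ\cap(0,e]$,
\item a graded $K^{1/q'}$-algebra map $\sigma_T\colon T\to S^{1/q'}$, and
\item a $K^{1/q}$-algebra map $\rho\colon S^{1/q}\to T$, not necessarily graded,
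\end{itemize}
such that $\sigma_T(\rho_{w_j}(\phi_j))=\phi_j$ and $\sigma_T(\rho_m(\phi_j))=0$ for $w_j<m\le e$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:retraction} over $K^{1/q}$, in the variables $\xi=x^{1/q}$, with $M=eq$. Put $q'=qQ$. For each nonzero entry $v_i$ and each $m\in\frac1{q'}\bZ\cap(0,e]$, introduce a variable $\nu_{i,m}$ of weight $m$. Let $\sigma_T(\nu_{i,m})$ be the component of $v_i$ of degree $m$ in the grading of $S^{1/q'}$, and set $\rho(\xi_i)=\xi_{0,i}+\sum_m\nu_{i,m}$.

Then $\sigma_T\rho(\phi_j)=\phi_j(\xi_0+v)$, which agrees with $\phi_j(\xi_0+\xi)$ in degrees at most $e$. The latter has component $\phi_j$ in degree $w_j$, and nothing in higher degrees.
\end{proof}

\section{Shift Theorem}\label{s:shift}

We now prove Theorem~\ref{thm:shift}. Throughout this section, $K$ is infinite and $\cF\subset S$ is a set of forms of degree $e$.

\subsection{Systems of parameters}
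The following definition records the intermediate stages of the induction.

\begin{definition}\label{def:system}
Let $-1\le k\le e-1$. A \emph{$k$-system} for $\cF$, of \emph{level} $q$ and \emph{size} $s$, consists of:
\begin{enumerate}[label=(\alph*)]
\item a polynomial ring $P=K^{1/q}[\tau]$ on at most $s$ variables $\tau_j$, with weights $w_j\in\frac1q\bZ\cap(0,e]$;
\item a graded $K^{1/q}$-algebra map $\sigma\colon P\to S^{1/q}$, which we extend to $P[x]$ by $x_i\mapsto x_i$;
\item an ideal $\fa\subset P[x]$, generated by at most $s$ elements $\Xi_j$, with $\sigma(\fa)=0$;
\item an operator $E=1+\sum_{1\le|\alpha|\le e}c_\alpha\partial^{[\alpha]}$ with $c_\alpha\in P$.
\end{enumerate}
We require that for each $F\in\cF$ there be an $\eta\in P[x]$ with $EF\equiv\eta\pmod{\fa}$, where $\eta$ is homogeneous of total degree $e$ and has degree at most $k$ in $x$. For $k=-1$, this means $\eta=0$.
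\end{definition}

\subsection{Lowering the degree}

\begin{proposition}\label{prop:lower}
Suppose $\cF$ has a $k$-system of level $q$ and size $s$, with $k\ge0$. Then it has a $(k-1)$-system of level $q'\le eq^2$ and size $4e^2q's$.
\end{proposition}
\begin{proof}
Put $\phi_j=\sigma(\tau_j)$, and take $q',T,\sigma_T,\rho$ from Corollary~\ref{cor:retraction}.

\emph{Step 1: the shift.} Define a $K^{1/q}$-algebra map
\[ \Sh\colon P[x]\to S^{1/q}[y],\qquad \tau_j\mapsto\phi_j,\quad x_i\mapsto x_i+y_i. \]
Let $\Sh_l$ denote its component of degree $l$ in $y$. Then $\Sh_0=\sigma$, so $\Sh_0(\Xi_j)=0$.

Expand $(\partial^{[\alpha]}F)(x+y)=\sum_\gamma x^\gamma(\partial^{[\gamma]}\partial^{[\alpha]}F)(y)$. This shows that there are $b_\beta\in S^{1/q}$, independent of $F$, with
\[ \Sh_k(EF)=\sum_{|\beta|=e-k}b_\beta\,(\partial^{[\beta]}F)(y). \]
Fix $F\in\cF$ and write $EF-\eta=\sum_j\Xi_j\theta_j$. Let $\eta_k=\sum_{|\gamma|=k}g_\gamma x^\gamma$ be the part of $\eta$ of degree $k$ in $x$. Each $g_\gamma\in P$ is homogeneous of weight $e-k$. Since $\eta$ has no terms of higher degree in $x$, applying $\Sh_k$ gives
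\begin{equation}\label{eq:shifted}
\sum_{\beta}b_\beta\,(\partial^{[\beta]}F)(y)-\sum_\gamma\sigma(g_\gamma)\,y^\gamma=\sum_j\sum_{l=1}^k\Sh_l(\Xi_j)\Sh_{k-l}(\theta_j).
\end{equation}

\emph{Step 2: the new parameters.} Extend $\rho$ to a ring map $S^{1/q}[y]\to T[x]$ by $y_i\mapsto x_i$. We continue to write $\rho_m$ for the component of weight $m$ in $T$. Thus $\rho_m$ acts on the coefficients of a polynomial in $y$, and then renames $y$ as $x$.

For each generator $\Xi_j$, each $1\le l\le k$, and each $m\in\frac1{q'}\bZ\cap[0,e-k]$, put
\[ a_{j,l,m}=\rho_m(\Sh_l(\Xi_j))\in T[x]. \]
This element is homogeneous of total degree $l+m\in(0,e]$. Introduce a variable $\mu_{j,l,m}$ of that weight, and let $P'=K^{1/q'}[\tau,\nu,\mu]$. Define $\sigma'$ to be $\sigma$ on the variables $\tau$ and $\sigma_T$ on the variables $\nu$, and set $\sigma'(\mu_{j,l,m})=\sigma'(a_{j,l,m})$. This map is graded.

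Let $\fa'\subset P'[x]$ be generated by the $\Xi_j$ and the elements
\[ \rho_{w_j}(\phi_j)-\tau_j,\qquad \rho_m(\phi_j)\quad(w_j<m\le e),\qquad \mu_{j,l,m}-a_{j,l,m}. \]
By Corollary~\ref{cor:retraction}, we have $\sigma'(\fa')=0$. The number of variables of $P'$ and the number of generators of $\fa'$ are each at most $s+eq's+2e^2q's\le4e^2q's$.

We claim that
\begin{equation}\label{eq:recover}
\rho_{e-k}(\sigma(g))\equiv g\pmod{\fa'}\qquad\text{for all $g\in P$ homogeneous of weight $e-k$.}
\end{equation}
It is enough to treat a monomial $g=\tau_{j_1}\cdots\tau_{j_h}$. The left side is then the sum of the products $\prod_i\rho_{m_i}(\phi_{j_i})$ with $m_i\ge0$ and $\sum m_i=e-k$. A product in which some $m_i$ exceeds $w_{j_i}$ lies in $\fa'$. Since $\sum w_{j_i}=e-k$, the only other product has $m_i=w_{j_i}$ for all $i$, and it is congruent to $g$. This proves the claim.

\emph{Step 3: the difference.} Define
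\[ E'=E-\sum_{|\beta|=e-k}\rho_{e-k}(b_\beta)\,\partial^{[\beta]}. \]
Since $k<e$, this operator has the form required in Definition~\ref{def:system}(d). Applying $\rho_{e-k}$ to \eqref{eq:shifted} and using \eqref{eq:recover}, we get
\[ (E-E')F-\eta_k\equiv\sum_{j,l,m}\mu_{j,l,m}\;\rho_{e-k-m}(\Sh_{k-l}(\theta_j))\pmod{\fa'}. \]
Call the right side $\omega$. Each of its summands has degree $k-l<k$ in $x$, and total degree
\[ (l+m)+(e-k-m)+(k-l)=e. \]
Hence $E'F\equiv(\eta-\eta_k)-\omega\pmod{\fa'}$, and the right side is homogeneous of total degree $e$ and of degree at most $k-1$ in $x$. The data $P',\sigma',\fa',E'$ do not depend on $F$, so they form a $(k-1)$-system.
\end{proof}

\subsection{Proof of the shift theorem}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $A_1,\dots,A_s$ be the generators of the ideal. We may discard those of degree greater than $e$. Take $P=K[\tau]$ with $w_j=\deg A_j$, and put
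\[ \sigma(\tau_j)=A_j,\qquad \Xi_j=\tau_j-A_j,\qquad E=1. \]
Each $F\in\cF$ equals $\sum A_jG_j$ with $G_j$ homogeneous of degree $e-w_j$, and so $F\equiv\sum\tau_jG_j$ modulo the $\Xi_j$. This is an $(e-1)$-system of level $1$ and size $s$.

Apply Proposition~\ref{prop:lower} $e$ times. We obtain a $(-1)$-system of level at most $B$ and size $Bs$, where $B$ depends only on $e$. For this system $EF\in\fa$, so $\sigma(EF)=0$ for all $F\in\cF$. This is the required equation, with $R=\sigma(P)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{s:proof}

It remains to turn an equation for the partial derivatives of $f$ into a decomposition of $f$.

\begin{proposition}\label{prop:criterion}
Let $K$ be infinite, and let $T$ be a polynomial ring over $K$ in finitely many variables. Suppose that $X\in T^n$ and $c_\alpha\in T$ satisfy
\[ (\partial_if)(X)+\sum_{1\le|\alpha|\le d-1}c_\alpha\,(\partial^{[\alpha]}\partial_if)(X)=0\qquad(1\le i\le n). \]
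Write $K(c)$ for the field generated by the $c_\alpha$, and put $\delta=n-\trdeg_{K(c)}K(c,X)$. Then $\str^*_K(f)\le(d-1)\delta$.
\end{proposition}
\begin{proof}
Let $W$ be the closure of the image of the polynomial map $(c_\alpha)_\alpha$, with coordinates $z_\alpha$. Let $Y\subset\bA^n\times W$ be the closure of the image of $(X,c)$. Then $Y$ has codimension $\delta$. The coordinate rings of $Y$ and $W$ are subrings of $T$, so both varieties are geometrically integral and hence generically smooth. The $K$-points of $Y$ are dense. Put
\[ \Phi(x,z)=f(x)+\sum_\alpha z_\alpha\,\partial^{[\alpha]}f(x), \]
and let $d_x$ be the differential along $\bA^n$. The hypothesis says that $d_x\Phi$ vanishes on $Y$.

Choose a $K$-point $(x_0,z_0)\in Y$ such that $Y$ is smooth there, $W$ is smooth at $z_0$, and the map $h\mapsto d_xh$ on the conormal space of $Y$ has its generic rank $r$. The completed local ring of $\bA^n\times W$ at this point is $K[[y,\zeta]]$, where $y=x-x_0$ and $\zeta$ is a system of local coordinates on $W$. Let $I$ be the ideal of $Y$ in this ring.

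Choose $h_1,\dots,h_r\in I$ such that the $d_xh_j$ are independent at the origin. Because the rank is locally constant on $Y$,
\begin{equation}\label{eq:span}
d_xh\ \text{ lies in the span of }\ d_xh_1,\dots,d_xh_r\ \text{ modulo $I$, for every }h\in I.
\end{equation}
Choose $n-r$ of the variables $y$, denoted $y''$, so that the $d_xh_j$ and the $dy''_i$ form a basis of covectors on $\bA^n$. We can complete $h_1,\dots,h_r$ to a set of $\delta$ generators of $I$ by elements whose linear parts are independent linear forms in $\zeta$ alone. So we can split the variables as $\zeta=(\zeta',\zeta'')$, with $\delta-r$ variables in $\zeta'$, in such a way that $K[[y'',\zeta'']]$ maps isomorphically onto $K[[y,\zeta]]/I$. Let $\psi_l\in K[[y'',\zeta'']]$ be the series congruent to $\zeta'_l$ modulo $I$. Comparing linear parts gives
\[ I=(h_1,\dots,h_r,\ \zeta'_1-\psi_1,\dots,\zeta'_{\delta-r}-\psi_{\delta-r}). \]
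Apply \eqref{eq:span} to $\zeta'_l-\psi_l$. It shows that each $\partial\psi_l/\partial y''_i$ lies in $I\cap K[[y'',\zeta'']]$, which is zero. Thus $\psi_l\in K[[(y'')^p,\zeta'']]$.

Now write
\[ \Phi=\Phi_0(y'',\zeta'')+\sum_jh_jg_j+\sum_l(\zeta'_l-\psi_l)g'_l. \]
Since $d_x(\zeta'_l-\psi_l)=0$, we have
\[ 0\equiv d_x\Phi\equiv\sum_i\frac{\partial\Phi_0}{\partial y''_i}\,dy''_i+\sum_jg_j\,d_xh_j\pmod I. \]
It follows that $\Phi_0\in K[[(y'')^p,\zeta'']]$ and that each $g_j$ lies in $I$. Set $\zeta=0$, and denote this specialization by a bar:
\[ \Phi(x_0+y,z_0)=\bar\Phi_0+\sum_j\bar h_j\bar g_j-\sum_l\bar\psi_l\,\bar g'_l. \]
Here $\bar\Phi_0$ and the $\bar\psi_l$ lie in $K[[y^p]]$, and the $\bar h_j$, $\bar g_j$ and $\bar\psi_l$ have no constant term.

Take the component of degree $d$. On the left it is $f(y)$. On the right, the components of degree $d$ of $\bar\Phi_0$ and of the $\bar\psi_l$ contribute an element of $K[y^p]$. Every other term is divisible by a component of some $\bar h_j$ or $\bar\psi_l$ of degree between $1$ and $d-1$. There are at most $(d-1)\delta$ such components.
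\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $e=d-1$, $c=\Brk(f)$ and $\cF=\{\partial_1f,\dots,\partial_nf\}$. By Corollary~\ref{cor:directsum}, there is an $m$ such that $\cF^{\oplus m}$ lies in an ideal generated by $s\le e^{\iota+2}mc$ forms of positive degree over $K$. Apply Theorem~\ref{thm:shift} to $\cF^{\oplus m}$. With $K'=K^{1/q}$ and $q\le B$, we obtain an equation whose coefficients $c_\alpha$ lie in a subalgebra $R$ of
\[ T=K[x^{(1)},\dots,x^{(m)}]^{1/q}. \]
The ring $T$ is a polynomial ring over $K'$, and the fraction field $\kappa$ of $R$ has transcendence degree at most $Bs$ over $K'$. Therefore
\[ mn-Bs\le\trdeg_\kappa\kappa(x^{(1)},\dots,x^{(m)})\le\sum_{j=1}^m\trdeg_\kappa\kappa(x^{(j)}). \]
Choose $j$ with $\trdeg_\kappa\kappa(x^{(j)})\ge n-Bs/m$.

A Hasse derivative that involves a variable outside $x^{(j)}$ kills $(\partial_if)(x^{(j)})$. So the hypothesis of Proposition~\ref{prop:criterion} holds over $K'$, with $X=x^{(j)}$ and with those $c_\alpha$ for which $\alpha$ is supported on $x^{(j)}$. These $c_\alpha$ generate a subfield of $\kappa$. Shrinking the base field cannot lower the transcendence degree of $X$, so
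\[ \delta\le Bs/m\le Be^{\iota+2}c. \]
Hence $\str^*_{K'}(f)\le Be^{\iota+3}c$. Finally, $[K':K]=q^\iota\le B^\iota$, and Lemma~\ref{lem:basic}(b),(c) gives
\[ \str_K(f)\le B^{\iota+1}e^{\iota+3}c+d^\iota.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The first two inequalities are immediate from the definitions. For the third, we may assume $f\ne0$, so that $\bstr(f)\ge1$. Theorem~\ref{thm:linear} and Lemma~\ref{lem:basic}(a) give $\str_K(f)\le C(2\,\bstr(f)+1)\le3C\,\bstr(f)$.
\end{proof}

We end with the statement for systems of forms.

\begin{corollary}\label{cor:systems}
Let $K$ be infinite and perfect, and let $f_1,\dots,f_r$ be forms of degree $d$ over $K$. Suppose that some nontrivial $\Kb$-linear combination of them has Birch rank at most $c$. Then some nontrivial $K$-linear combination has strength at most $C(rc+1)$ over $K$, where $C$ depends only on $d$.
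\end{corollary}
\begin{proof}
Let $\lambda\in\Kb^r$ be the given vector of coefficients. The span of its Galois conjugates is defined over $K$, so it contains a nonzero $\lambda'\in K^r$. This vector is a linear combination of at most $r$ conjugates of $\lambda$, and conjugation preserves Birch rank. By Lemma~\ref{lem:basic}(a), the form $\sum\lambda'_if_i$ has Birch rank at most $rc$. Now apply Theorem~\ref{thm:linear}.
\end{proof}

\end{document}
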